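# Projection tests attaining the optimal detection boundary for high-dimensional means under sparsity and column-wise dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study tests for sparse and faint means when the $p$ coordinates of the data are dependent and their distribution is unknown. The thresholding test of Zhong, Chen and Xu [*Ann. Statist.* **41** (2013) 2820–2851] reaches the Gaussian detection boundary $\varrho^*(\beta)$ under sub-Gaussian tails, mixing and $\log p=o(n^{1/3})$, provided that its null mean can be estimated very accurately. We construct a projection test that needs no such estimate. It reaches $\varrho^*(\beta)$ under uniformly integrable second moments, a spectral bound on the correlation matrix and $\log p=o(n)$. The last condition cannot be relaxed to $\log p=O(n)$. We also find the exact minimax boundary when the spectral bound grows polynomially. For stationary data with an unknown spectral density $f$, bounded away from zero and infinity, the test reaches the boundary $\varrho^*(\beta)/\{(2\pi)^{-1}\int 1/f\}$, and no test can improve on it uniformly over the noise distribution. For such data this answers, in the minimax sense, the question left open by Zhong, Chen and Xu.

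*Key words:* higher criticism, large $p$ small $n$, optimal detection boundary, sample splitting, sparse signal.

## 1. Introduction

Suppose that we observe
$$
X_i=\mu+W_i,\qquad i=1,\dots,n,\tag{1.1}
$$
where the $W_i\in\mathbb R^p$ are independent and identically distributed (i.i.d.), with mean zero, covariance $\Sigma$ and an unknown distribution. Write $L=\log p$. The hypotheses of interest are
$$
H_0:\mu=0\qquad\text{vs}\qquad H_1:\text{about }p^{1-\beta}\text{ entries of }\mu\text{ have size }\sqrt{2rL/n}.\tag{1.2}
$$
For standard Gaussian noise, Ingster (1997) and Donoho and Jin (2004) showed that the hypotheses can be separated above, and not below, the curve
$$
r=\varrho^*(\beta)=\begin{cases}\beta-1/2,&1/2<\beta\le 3/4,\\ (1-\sqrt{1-\beta})^2,&3/4<\beta<1.\end{cases}
$$
The Higher Criticism (HC) test attains this boundary without knowing $(\beta,r)$.

Zhong, Chen and Xu (2013), henceforth ZCX, proved in their Theorem 3 that a maximal thresholding test attains $\varrho^*$ for sub-Gaussian, stationary and mixing columns with $L=o(n^{1/3})$. They assume that the null mean of the statistic can be estimated with an error of smaller order than its standard deviation. Without this assumption they take $p=n^{1/\theta}$ and, for $\theta<1$, obtain a higher boundary $\varrho^*_\theta$. Delaigle, Hall and Jin (2011) reach the same $\varrho_\theta^*$ with a bootstrap-$t$ HC test, and Chen, Guo and Qiu (2019) meet a similar loss when testing covariances. The distribution-free tests of Arias-Castro and Wang (2017) require a symmetric null distribution.

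Dependence can also be exploited. Hall and Jin (2010) lowered the boundary by transforming the data with $\Sigma^{-1}$. For Gaussian noise with a known, polynomially decaying Toeplitz covariance, they found it exactly. Cai, Liu and Xia (2014) and Chen, Li and Zhong (2019) used estimated precision matrices, and the latter showed how the estimation affects the boundary of the thresholding test. Separation rates, without exact constants, are known for equicorrelated noise [Kotekal and Gao (2021)], for heavy tails in change point problems [Li et al. (2023)] and for regular sets of Gaussian shifts [Abdalla, Paouris and Vershynin (2026)]. ZCX posed the optimal boundary for dependent sub-Gaussian data as an open problem. We are not aware of a solution.

This paper establishes three results.

1. The boundary $\varrho^*$ is attainable without estimating a null mean, and without exponential moments, symmetry, stationarity or mixing, whenever $L=o(n)$. The loss from $\varrho^*$ to $\varrho_\theta^*$ is therefore not intrinsic to the problem.
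2. If the correlation matrix has spectral norm at most $p^{\kappa+o(1)}$, the exact minimax boundary is $(1-\kappa)\varrho^*\{\beta/(1-\kappa)\}$.
3. For randomly located signals, the optimal boundary is determined by the diagonal of $\Sigma^{-1}$, with no decay condition on $\Sigma$. For stationary data it is attained without knowing $\Sigma$ or the noise distribution.

Our test learns a direction from almost all of the sample and evaluates it on the remainder, which centers the statistic exactly. Splitting and projecting is an established device; see Liu, Yu and Li (2022) and Kim and Ramdas (2024). We also borrow Huber estimators with a diverging truncation level [Catoni (2012); Zhou et al. (2018)] and median-of-means estimators [see Lugosi and Mendelson (2019)]. The main new technical step is a lower bound for exceedance counts that uses no information about the dependence beyond the covariance matrix. Its proof applies a truncated second moment argument to product martingales of the kind used in testing by betting [Waudby-Smith and Ramdas (2024)].

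Section 2 introduces the statistic and its null behavior. Section 3 gives the maximal test and its detection boundary. Section 4 derives the optimal boundary under dependence and compares it with earlier ones. Section 5 is a discussion, and all proofs are in the Appendix.

## 2. Single projection test statistic

Let $\sigma_j^2=\Sigma_{jj}>0$, let $R$ be the correlation matrix of $W_1$, and put $m=\lfloor p^{1-\beta}\rfloor$. We write $\|\cdot\|$ for the spectral norm and $\circ$ for the entrywise product. The following conditions are used.

**(C.1)** As $n\to\infty$, $p\to\infty$ and $L=o(n)$.

**(C.2)** There is a function $\Psi$, free of $n$ and with $\Psi(t)\to0$ as $t\to\infty$, such that $E\{\xi^2I(|\xi|>t)\}\le\Psi(t)$ for each $\xi=W_{1j}/\sigma_j$.

**(C.3)** $\|R\|\le\Lambda$, where $\Lambda\ge1$, $\Lambda=p^{\kappa+o(1)}$ and $\kappa\in[0,1)$.

Condition (C.2) holds if the standardized coordinates have bounded moments of some order above two. If they share one marginal distribution, finite variance is enough. The summable autocorrelations assumed by ZCX make $\|R\|$ bounded, so (C.3) eventually holds with $\Lambda=L$ and $\kappa=0$. For Studentized statistics we use a stronger form of (C.2), which holds for uniformly sub-Gaussian random vectors.

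**(C.2′)** The bound in (C.2) holds for every $\xi=v^TW_1/(v^T\Sigma v)^{1/2}$ with $v^T\Sigma v>0$.

Split the sample into a pilot, a screening and a confirmation part, of sizes
$$
n_0=2\lceil 10L\rceil\lceil (n/L)^{1/2}\rceil,\qquad n_1=n-n_0-n_2,\qquad n_2=\lceil n/\log L\rceil .
$$
Under (C.1), $n_1/n\to1$ and $n_2\to\infty$.

*Pilot part.* Pair the observations, and divide the pairs equally into $\lceil10L\rceil$ groups. In each group, average $(X_{ij}-X_{i'j})(X_{ik}-X_{i'k})/2$ over the pairs $(i,i')$. Let $\hat\Sigma_{jk}$ be the median of these averages, and put $\hat\sigma_j^2=\hat\Sigma_{jj}$.

*Screening part.* Let $A$ be a $p\times p$ matrix that depends on the data only through $\hat\Sigma$. The basic choice is $A_0=\operatorname{diag}(1/\hat\sigma_j)$. Put $\eta=(L/n_1)^{1/2}$ and $\psi(x)=\max\{-1,\min(x,1)\}$. Let $\hat\theta_j$ be the midpoint of the interval of solutions of
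$$
\sum_i\psi[\eta\{(AX_i)_j-\theta\}]=0,\tag{2.1}
$$
where $i$ runs over the screening part. Define the scores $Z_j=\sqrt{n_1}\,\hat\theta_j$ and
$$
g(z)=ze^{z^2/4},\qquad w_j=g(Z_j),\qquad v=A^Tw.
$$
At $z=\sqrt{2sL}$ the weight $g(z)$ is $p^{s/2+o(1)}$. This is proportional to the reciprocal of the standard deviation of a thresholding statistic at level $s$, so $g$ combines all the levels at once.

*Confirmation part.* Let $U=n_2^{-1/2}\sum_i v^TX_i$, summed over the confirmation part, and let $\hat s^2$ be the sample variance of these $v^TX_i$. Introduce the norm
$$
N(x)=\min_{u\in\mathbb R^p}\{\Lambda^{1/2}\|u\|_2+\|x-u\|_1\}.
$$
By Minkowski's inequality and (C.3),
$$
(v^T\Sigma v)^{1/2}\le N(\sigma\circ v)\le \max_j(\sigma_j/\hat\sigma_j)\,N(\hat\sigma\circ v).\tag{2.2}
$$
The projection statistics are
$$
T(A)=U/N(\hat\sigma\circ v)\qquad\text{and}\qquad T^{\rm st}(A)=U/\hat s,
$$
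with the conventions $0/0=0$ and $x/0=\pm\infty$ according to the sign of $x$.

The estimator in (2.1) is translation equivariant. Hence $Z=Z^0+\zeta$, where $\zeta=\sqrt{n_1}A\mu$ and $Z^0$ is the score vector computed from the noise $\xi_i=AW_i$. We call i.i.d. vectors $\xi_i$ *$\kappa$-regular* if

- they have mean zero, and their coordinates have variance $1+o(1)$ uniformly;
- their coordinates satisfy a bound of the form (C.2);
- $\|\operatorname{Cov}(\xi_1)\|\le p^{\kappa+o(1)}$.

The next proposition shows that, on the logarithmic scale, such scores produce as many exceedances as independent Gaussian variables.

**Proposition 1.** *Assume (C.1), and let the $\xi_i$ be $\kappa$-regular.*

*(i) For each fixed $x\ge0$, $P(\pm Z_j^0\ge x\sqrt L)\le p^{-x^2/2+o(1)}$ uniformly in $j$.*

*(ii) Let $F\subset\{1,\dots,p\}$ and $s_j\in\{-1,1\}$ be nonrandom, with $|F|\ge p^{\gamma+o(1)}$. For fixed $a,\varepsilon>0$ with $a^2/2<\gamma-\kappa$, with probability tending to one,*
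$$
\#\{j\in F:s_jZ_j^0\ge(a-\varepsilon)\sqrt L\}\ge|F|\,p^{-a^2/2-\varepsilon}.
$$

The null behavior of the two statistics is as follows.

**Theorem 1.** *Assume (C.1) and $H_0$.*

*(i) Under (C.2) and (C.3), $\limsup P\{T(A)>x\}\le x^{-2}$ for every $x>0$.*

*(ii) Under (C.2′), with no restriction on $\Sigma$, the conditional distribution of $T^{\rm st}(A)$ given the first two parts converges to $N(0,1)$, uniformly on $\{v^T\Sigma v>0\}$. Off this event, $T^{\rm st}(A)=0$.*

## 3. Maximal projection

To use the dependence, we regress each coordinate on its neighbors. For an integer $K\ge0$, let $\hat\Sigma^{(j,K)}$ be the submatrix of $\hat\Sigma$ indexed by $\{k:|k-j|\le K\}$. Take the row of its inverse that belongs to $j$, and let $\hat\omega_{j,K}$ be the diagonal entry of that row. Dividing the row by $\hat\omega_{j,K}^{1/2}$ and padding with zeros gives the $j$th row of a matrix $A_K$. If the submatrix is not positive definite, the row is set to zero. For $K=0$ this is the matrix $A_0$ above.

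The maximal projection test rejects $H_0$ if
$$
\mathcal M_n:=\max_{0\le K\le L^{1/4}}T(A_K)>L^{1/4}.\tag{3.1}
$$
It does not use $\beta$, $r$ or the noise distribution.

Let $\mathcal P$ be the class of noise distributions satisfying (C.2) and (C.3). Let $\Theta(\beta,r)$ consist of the vectors $\mu$ with at most $(p\Lambda)^{1/2}$ nonzero entries, at least $m$ of which satisfy $|\mu_j|\ge\sigma_j\sqrt{2rL/n}$. The locations and signs are arbitrary. For a test $\phi$, put
$$
\mathrm{Err}(\phi)=\sup_{\mathcal P}P_0(\phi=1)+\sup_{\mathcal P,\ \mu\in\Theta(\beta,r)}P_\mu(\phi=0).
$$
With $\bar\kappa=1-\kappa$, define
$$
\varrho_\kappa(\beta)=\bar\kappa\,\varrho^*(\beta/\bar\kappa)=\begin{cases}\beta-\bar\kappa/2,&\bar\kappa/2<\beta\le3\bar\kappa/4,\\ (\sqrt{\bar\kappa}-\sqrt{\bar\kappa-\beta})^2,&3\bar\kappa/4<\beta<\bar\kappa.\end{cases}
$$

**Theorem 2.** *Assume (C.1) and $\bar\kappa/2<\beta<\bar\kappa$.*

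*(i) If $r>\varrho_\kappa(\beta)$, then $\mathrm{Err}\to0$ for the test (3.1) and for the test that rejects when $T(A_0)>L^{1/4}$. If $\mathcal P$ is restricted by (C.2′), the same holds for the test that rejects when $T^{\rm st}(A_0)>L^{1/4}$, which does not use $\Lambda$ or $\kappa$.*

*(ii) If $r<\varrho_\kappa(\beta)$ and $\Psi$ admits the standard normal distribution, then $\inf_\phi\mathrm{Err}(\phi)\to1$.*

For $\kappa=0$, part (i) gives the boundary of Theorem 3 in ZCX without their mixing, stationarity, sub-Gaussian and centering assumptions. For $\kappa>0$, the boundary is that of $p^{1-\kappa}$ independent coordinates. Such a reduction of the effective dimension was observed by Hall and Jin (2008) in a strongly dependent Gaussian model.

The growth condition (C.1) is sharp, even for bounded noise.

**Proposition 2.** *Let $L/n\to\tau\in(0,\infty)$, $\beta\in(1/2,1)$, $\Lambda=1$ and*
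$$
r<\{e^{(2\beta-1)\tau}-1\}/(2\tau).
$$
*Then $\inf_\phi\mathrm{Err}(\phi)\to1$ over the class of noise distributions with independent coordinates of variance one, bounded by a constant depending only on $r\tau$.*

For $\beta\le3/4$ and every $\tau>0$, the displayed bound exceeds $\varrho^*(\beta)$.

## 4. Optimal boundary and power comparison

Theorem 2 concerns the worst covariance and the worst signal locations. We now fix a nonsingular $\Sigma$ and allocate the signals at random, as in Hall and Jin (2010) and ZCX. Write
$$
\Omega=\Sigma^{-1}=(\omega_{jk}),\qquad D=\operatorname{diag}(\omega_{jj}),\qquad\Gamma=D^{-1/2}\Omega D^{-1/2},
$$
and let $\omega_{j,K}$ be the population version of $\hat\omega_{j,K}$.

**(C.4)** Under $H_1$, $\mu_j=h_jI(j\in S)$, where $S$ is a uniformly random $m$-subset of $\{1,\dots,p\}$, independent of the noise, and $\beta\in(1/2,1)$. The $h_j$ are nonrandom, and the strengths $r_j=nh_j^2\omega_{jj}/(2L)$ are uniformly bounded.

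In this section the type II error is averaged over $S$.

**Theorem 3.** *Assume (C.1) and (C.4), and fix $c_0>0$.*

*(i) Let the noise be Gaussian, with $\|\Gamma\|=p^{o(1)}$. If $\max_jr_j\le r<\varrho^*(\beta)$, then the smallest possible sum of the type I and II errors tends to one, even if $\Sigma$ is known.*

*(ii) Let $\Sigma$ be known, with $\|\Gamma\|=p^{o(1)}$, and let the variables $(\Omega W_1)_j/\omega_{jj}^{1/2}$ satisfy the bound in (C.2). Suppose that $r_j\ge r>\varrho^*(\beta)$ for at least $c_0p$ indices. Then both errors tend to zero for the test that takes $A=D^{-1/2}\Omega$ and rejects when $U/(v^T\Sigma v)^{1/2}>L^{1/4}$.*

*(iii) Let $\Sigma$ be unknown, with eigenvalues bounded away from zero and infinity, and assume (C.2). Suppose that, for some fixed $K$, $nh_j^2\omega_{j,K}/(2L)\ge r>\varrho^*(\beta)$ for at least $c_0p$ indices. Then both errors of the test (3.1) with $\Lambda=L$ tend to zero.*

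Parts (i) and (ii) identify the boundary without any decay of the entries of $\Sigma$ or $\Omega$. Since $\omega_{jj}\ge\sigma_j^{-2}$, we have $\|\Gamma\|\le\max_j\sigma_j^2/\lambda_{\min}(\Sigma)$. Factor models and long-range dependence are thus covered whenever this ratio is bounded. Part (iii) matches (i) whenever $\omega_{j,K}$ approximates $\omega_{jj}$ for large $K$. This is the case for stationary data.

**Theorem 4.** *Assume (C.1). Let $\Sigma_{jk}=(2\pi)^{-1}\int_{-\pi}^{\pi}e^{i(j-k)x}f(x)\,dx$, where $f$ is fixed, bounded away from zero and infinity, and gives $\Sigma_{jj}=1$. Let (C.4) hold with $|h_j|=\sqrt{2rL/n}$, and put*
$$
\omega=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{dx}{f(x)}.
$$

*(i) If $r>\varrho^*(\beta)/\omega$, both errors of the test (3.1) with $\Lambda=L$ tend to zero, uniformly over the noise distributions with covariance $\Sigma$ that satisfy (C.2).*

*(ii) If $r<\varrho^*(\beta)/\omega$ and the noise is Gaussian, the smallest possible sum of the two errors tends to one.*

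Thus $\varrho^*(\beta)/\omega$ is the minimax boundary over the sub-Gaussian distributions with covariance $\Sigma$. The same curve was found by Hall and Jin (2010) for Gaussian noise with a known, polynomially decaying covariance. Theorem 4 shows that nothing is lost when $f$ and the noise distribution are unknown and only (C.2) holds.

By Jensen's inequality, $\omega>1$ unless the coordinates are uncorrelated. Moreover, for $p=n^{1/\theta}$ with $\theta<1$ and $1/2<\beta<(3-\theta)/4$, the boundary that ZCX obtain without their centering assumption is
$$
\varrho_\theta^*(\beta)=(\sqrt{1-\theta}-\sqrt{1-\beta-\theta/2})^2>\varrho^*(\beta).
$$
For example, take $\Sigma_{jk}=0.5^{|j-k|}$, so that $\omega=5/3$, together with $p=n^2$ and $\beta=0.55$. The boundary of the thresholding test is $0.068$, or $0.05$ if its null mean is known. The boundary of (3.1) is $0.03$, which is optimal. For $r$ strictly between $\varrho^*(\beta)/\omega$ and $\varrho^*(\beta)$, the error sum of (3.1) tends to zero, while that of the thresholding test tends to one by Theorem 3(ii) of ZCX.

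## 5. Discussion

Thresholding tests must center a sum of $p$ tail functionals, which requires very accurate knowledge of the null tails. A projection on fresh data is centered by the hypothesis itself. The tails are then needed only on the logarithmic scale, where second moments determine them. The price is the confirmation sample, which costs a logarithmic factor in the signal-to-noise ratio and leaves the boundary unchanged.

Optimality here is minimax over the noise distribution. A particular known non-Gaussian distribution may permit weaker signals to be detected; see Cai and Wu (2014). For unknown $\Sigma$, Theorem 3(iii) exploits only local dependence, and Theorem 2 does not cover $\beta\ge1-\kappa$. The results are asymptotic and the tuning constants were chosen to simplify the proofs. We make no claim about power in small samples.

## Appendix: Technical details

We abbreviate "with probability tending to one" as w.h.p. Every limit is proved along an arbitrary sequence of admissible models, and is therefore uniform over them. In particular, the results may be applied conditionally on the pilot part or on $S$. The letter $C$ denotes a constant that may change from line to line.

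**Lemma A.1.** *Under (C.1) and (C.2), $\max_{j,k}|\hat\Sigma_{jk}-\Sigma_{jk}|/(\sigma_j\sigma_k)\to0$ in probability.*

*Proof.* The variables $(X_{ij}-X_{i'j})(X_{ik}-X_{i'k})/(2\sigma_j\sigma_k)$ have mean $R_{jk}$. They are uniformly integrable, by (C.2) and $|xy|\le(x^2+y^2)/2$. The group size diverges. So for fixed $\varepsilon>0$ and large $n$, each group average is within $\varepsilon$ of $R_{jk}$ with probability at least $0.9$, uniformly in $j,k$. By Hoeffding's inequality, the median fails to be within $\varepsilon$ with probability at most $\exp\{-2(0.4)^2\cdot10L\}=p^{-3.2}$. A union bound completes the proof. ∎

Note that $\hat\Sigma$ depends only on the noise. When we condition on the pilot part, we do so on an event of probability tending to one on which the maximum in Lemma A.1 is bounded by a nonrandom sequence tending to zero.

**Proof of Proposition 1.** Changing signs of coordinates preserves $\kappa$-regularity and changes the signs of the corresponding scores. We may therefore take $s_j=1$ and consider upper tails only.

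*Step 1: an expansion.* Fix $a>0$, $\lambda,x\in\mathbb R$ and $q\in\{0\}\cup[1,2]$. The function $\varphi(y)=|1+ay|^qe^{\lambda\psi(y)}$ is smooth near zero and bounded by $C(1+y^2)$. Hence
$$
\varphi(y)=1+\varphi'(0)y+\tfrac12\varphi''(0)y^2+y^2e(y),
$$
where $e$ is bounded and $e(y)\to0$ as $y\to0$. Since $\eta\to0$, regularity gives, uniformly in $j$,
$$
E\varphi(\eta\xi_{1j})=1+\eta^2\{q(q-1)a^2/2+qa\lambda+\lambda^2/2+o(1)\}.
$$
For large $n$, the difference $e^{\lambda\psi(y-x\eta^2)}-e^{\lambda\psi(y)-\lambda x\eta^2}$ vanishes on $|y|\le1/2$, and it is $O(\eta^2)$ everywhere. After multiplication by $|1+ay|^q$, its expectation at $y=\eta\xi_{1j}$ is thus $O(\eta^4)$. Define
$$
\Pi_{j,i}=\prod_{k\le i}(1+a\eta\xi_{kj}),\qquad Y_j(x)=\sum_{i\le n_1}\psi(\eta\xi_{ij}-x\eta^2).
$$
Independence and $n_1\eta^2=L$ yield
$$
E\{|\Pi_{j,n_1}|^qe^{\lambda Y_j(x)}\}=p^{\,q(q-1)a^2/2+qa\lambda+\lambda^2/2-\lambda x+o(1)}.\tag{A.1}
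$$
The left side of (2.1) is nonincreasing in $\theta$. So $Z_j^0\ge x\sqrt L$ implies $Y_j(x)\ge0$, and $Z_j^0\le x\sqrt L$ implies $Y_j(x)\le0$. Taking $q=0$ and $\lambda=x$ in (A.1) proves (i).

*Step 2: stopped products.* Choose $0<\delta<\min(\varepsilon,a^2,\gamma-\kappa-a^2/2)$ and put $b=p^{a^2/2+\delta}$. Let $\tau_j$ be the first $i$ with $|\Pi_{j,i}|>b$, and put $\Pi_j^*=\Pi_{j,\min(\tau_j,n_1)}$. Then
$$
\sum_{j\in F}(\Pi_j^*-1)=a\eta\sum_{i\le n_1}\sum_{j\in F}H_{ij}\xi_{ij},\qquad H_{ij}=\Pi_{j,i-1}I(\tau_j\ge i).
$$
The $H_{ij}$ are determined by $\xi_1,\dots,\xi_{i-1}$ and satisfy $H_{ij}^2\le b|\Pi_{j,i-1}|$. By (A.1), $E|\Pi_{j,i-1}|\le E|\Pi_{j,n_1}|=p^{o(1)}$. The sum above is a martingale with mean zero, so its variance is at most
$$
a^2\eta^2\|\operatorname{Cov}(\xi_1)\|\sum_{i,j}EH_{ij}^2\le|F|\,b\,p^{\kappa+o(1)}=o(|F|^2).
$$
Thus $\sum_{j\in F}\Pi_j^*\ge|F|/2$ w.h.p.

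*Step 3: discarding atypical coordinates.* Let $q=1+\delta/a^2$. Since $|\Pi_{j,i}|^q$ is a submartingale in $i$, optional stopping and (A.1) give
$$
E\{|\Pi_j^*|I(\tau_j\le n_1)\}\le b^{1-q}E|\Pi_{j,n_1}|^q=p^{-\delta^2/(2a^2)+o(1)}.
$$
Taking $q=1$, $\lambda=-\varepsilon$ and $x=a-\varepsilon$ in (A.1) gives
$$
E[|\Pi_{j,n_1}|I\{Z_j^0<(a-\varepsilon)\sqrt L\}]\le p^{-\varepsilon^2/2+o(1)}.
$$
By Markov's inequality, the indices with $\tau_j>n_1$ and $Z_j^0\ge(a-\varepsilon)\sqrt L$ therefore contribute at least $|F|/4$ to $\sum_{j\in F}\Pi_j^*$ w.h.p. Each contributes at most $b$, so there are at least $|F|/(4b)$ of them. Since $\delta<\varepsilon$, this proves (ii). ∎

**Proof of Theorem 1.** Given the first two parts of the sample, $U$ has mean zero and variance $v^T\Sigma v$. By (2.2) and Chebyshev's inequality,
$$
P\{T(A)>x\mid\text{first two parts}\}\le x^{-2}\max_j(\sigma_j/\hat\sigma_j)^2.\tag{A.2}
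$$
Lemma A.1 now gives (i).

For (ii), the variables $v^TW_i/(v^T\Sigma v)^{1/2}$ are conditionally i.i.d. and standardized, and their squares are uniformly integrable. Lindeberg's theorem and the weak law of large numbers apply uniformly in $v$. If $v^T\Sigma v=0$, then all $v^TX_i$ vanish almost surely. ∎

For the power analysis, put $w_j^0=g(Z_j^0)$. Since $g$ is increasing,
$$
\zeta^Tw=\zeta^Tw^0+Q,\qquad Q:=\sum_j|\zeta_j|\,|w_j-w_j^0|.\tag{A.3}
$$

**Lemma A.2.** *Assume (C.1), and let the $\xi_i$ be $\kappa$-regular. Fix $\delta\in(0,1/4]$ and a nonrandom set $F$, and put $G_j=g(|Z_j^0|+\delta\sqrt L)$. Then w.h.p.*
$$
\max_j|Z_j^0|\le2\sqrt L,\qquad\|G\|_2\le p^{1/2+3\delta},\qquad\sum_{j\in F}G_j\le|F|p^{3\delta}.
$$

*Proof.* The first claim follows from Proposition 1(i). For an integer $0\le k\le2/\delta$, the event $k\delta\sqrt L\le|Z_j^0|<(k+1)\delta\sqrt L$ has probability at most $p^{-k^2\delta^2/2+o(1)}$. On it, $G_j^2\le9Lp^{(k+2)^2\delta^2/2}$. The exponents of $p$ add to $2(k+1)\delta^2\le4.5\delta$. Hence $E\{G_j^2I(|Z_j^0|\le2\sqrt L)\}\le p^{5\delta}$ for large $n$. The other two claims follow from Markov's inequality. ∎

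**Lemma A.3.** *Assume (C.1), let the $\xi_i$ be $\kappa$-regular, and let $N$ be defined with $\Lambda=p^{\kappa+o(1)}$. Let $\bar\kappa/2<\beta<\bar\kappa$ and $r>\varrho_\kappa(\beta)$. Suppose that $\zeta$ is nonrandom and has at least $p^{1-\beta+o(1)}$ entries with $|\zeta_j|\ge\sqrt{2rL}$. Then there is a constant $c\in(0,1]$ such that w.h.p.*
$$
Q\ge p^{(1+\kappa)/2+c}\qquad\text{and}\qquad Q\ge(c/10)\sqrt L\,N(w).
$$

*Proof.* Put $t_0=\bar\kappa-\beta>0$ and
$$
\chi(t)=1-\beta-t+(\sqrt t+\sqrt r)^2/2.
$$
We claim that $\chi\{\min(r,t_0)\}>(1+\kappa)/2$.

- If $r\le t_0$, the claim reads $r>\beta-\bar\kappa/2$. This holds because $(\sqrt{\bar\kappa}-\sqrt{t_0})^2-(\beta-\bar\kappa/2)=2(\sqrt{t_0}-\sqrt{\bar\kappa}/2)^2\ge0$, so that $\varrho_\kappa(\beta)\ge\beta-\bar\kappa/2$.
- If $r>t_0$, it reads $\sqrt r+\sqrt{t_0}>\sqrt{\bar\kappa}$. For $\beta>3\bar\kappa/4$ this is the assumption on $r$. Otherwise it follows from $t_0\ge\bar\kappa/4$.

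By continuity, there are $t\in(0,t_0)$ and $c\in(0,1]$ with $\chi(t)>(1+\kappa)/2+2c$.

Apply Proposition 1(ii) to $F=\{j:|\zeta_j|\ge\sqrt{2rL}\}$, with $s_j=\operatorname{sign}(\zeta_j)$, $a=\sqrt{2t}$ and $\varepsilon<a$. W.h.p. at least $p^{1-\beta-t-\varepsilon+o(1)}$ indices in $F$ satisfy $s_jZ_j^0\ge(a-\varepsilon)\sqrt L$. The function $g$ is odd, and $g(z+y)-g(z)\ge ye^{(z+y)^2/4}$ for $z,y\ge0$. So each such index contributes at least
$$
2rL\,p^{(a-\varepsilon+\sqrt{2r})^2/4}
$$
to $Q$. The total exponent tends to $\chi(t)$ as $\varepsilon\to0$, which gives the first inequality.

Now take $\delta=c/5$. Let $u_j=w_j^0$ if $|\zeta_j|>\delta\sqrt L$, and $u_j=w_j$ otherwise. Then $|u_j|\le G_j$ and $\|w-u\|_1\le Q/(\delta\sqrt L)$. By Lemma A.2 and the first inequality, w.h.p.
$$
N(w)\le\Lambda^{1/2}p^{1/2+3\delta}+Q/(\delta\sqrt L)\le2Q/(\delta\sqrt L).\qquad∎
$$

All the power statements will follow from one observation. Suppose that w.h.p.
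$$
\zeta^Tw\ge c'\sqrt L\,N(w)>0\qquad\text{and}\qquad(v^T\Sigma v)^{1/2}\le CN(w)\tag{A.4}
$$
for a constant $c'>0$. Given $\mu$ and the first two parts, $U$ has mean $(n_2/n_1)^{1/2}\zeta^Tw$ and variance $v^T\Sigma v$. Hence
$$
U\ge\{c'(L/\log L)^{1/2}-O_P(1)\}N(w).
$$
It follows that
$$
P(U/d_n>L^{1/4})\to1\quad\text{for any nonnegative denominator }d_n=O_P\{N(w)\}.\tag{A.5}
$$

The lower bounds rest on the next lemma. We write TV for the total variation distance.

**Lemma A.4.** *Let $P=P_1\otimes\dots\otimes P_d$. Let $P_j'$ have density $\ell_j$ with respect to $P_j$, with $E_{P_j}\ell_j^q\le V$ for some $q\in(1,2]$. Let $\bar P$ be the mixture obtained by replacing $P_j$ with $P_j'$ on a uniformly random set of $k$ indices. Then*
$$
\mathrm{TV}(P,\bar P)^2\le8k^qd^{1-q}V.
$$

*Proof.* We may assume $k\ge1$. Generate the set by choosing $k$ disjoint groups of size $M=\lfloor d/k\rfloor\ge d/(2k)$ at random, and then one index uniformly from each group. By convexity, we may condition on the groups. The mixture is then a product over groups, with likelihood ratio $\bar\ell=M^{-1}\sum\ell_j$ in each group.

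The inequality of von Bahr and Esseen (1965) states that $E|\sum Y_j|^q\le2\sum E|Y_j|^q$ for independent centered $Y_j$ and $q\in[1,2]$. Together with $(\sqrt x-1)^2\le|x-1|^q$ and $E|\ell_j-1|^q\le2V$, it gives
$$
E(\bar\ell^{1/2}-1)^2\le4M^{1-q}V.
$$
The squared Hellinger distance is subadditive over products and dominates $\mathrm{TV}^2$. Thus $\mathrm{TV}^2\le4kM^{1-q}V\le8k^qd^{1-q}V$. ∎

For a shift $y$ of a standard normal variable with $y^2\le2rL$, one may take $V=p^{q(q-1)r}$. We also need the following fact:
$$
r<\varrho_\kappa(\beta)\quad\Longrightarrow\quad\bar\kappa-q\beta+q(q-1)r<0\ \text{ for some }q\in(1,2].\tag{A.6}
$$
For $\beta\le3\bar\kappa/4$, take $q=2$. Otherwise put $\varrho=\varrho_\kappa(\beta)$ and $q=(\bar\kappa/\varrho)^{1/2}\in(1,2)$. Then $\beta=2\sqrt{\bar\kappa\varrho}-\varrho$, so the expression in (A.6) vanishes at $r=\varrho$. It is increasing in $r$, which proves the claim.

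**Proof of Theorem 2.** (i) By (A.2) and Lemma A.1, the type I error of (3.1) is at most
$$
4(L^{1/4}+1)L^{-1/2}+o(1)\to0.
$$
Theorem 1 controls the type I errors of the other two tests.

Since $\mathcal M_n\ge T(A_0)$, it suffices to study the power for $A=A_0$. Condition on the pilot part. The vectors $A_0W_i$ are $\kappa$-regular, and at least $m$ entries of $\zeta$ satisfy $|\zeta_j|\ge\sqrt{2r'L}$ for a fixed $r'\in(\varrho_\kappa(\beta),r)$. So Lemma A.3 applies.

It remains to bound $\zeta^Tw^0$ in (A.3). Work on the event $\max_j|Z_j^0|\le2\sqrt L$. If $|\zeta_j|>6\sqrt L$, then $|w_j|\ge g(4\sqrt L)\ge3|w_j^0|$, and hence $|w_j^0|\le|w_j-w_j^0|/2$. These indices contribute at most $Q/2$ to $|\zeta^Tw^0|$. For the others, apply Lemma A.2 with $\delta=c/5$ and $F$ the support of $\mu$. W.h.p. they contribute at most
$$
6\sqrt L\,(p\Lambda)^{1/2}p^{3\delta}=o(Q).
$$
Thus $\zeta^Tw\ge Q/3$ w.h.p. Because $\hat\sigma\circ v=w$, Lemma A.3 and (2.2) give (A.4). The denominator of $T(A_0)$ is $N(w)$. The denominator of $T^{\rm st}(A_0)$ is $O_P\{N(w)\}$, since $\hat s^2$ has conditional mean $v^T\Sigma v$. Now (A.5) completes the proof of (i).

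(ii) Form $d=\lfloor p/\lfloor\Lambda\rfloor\rfloor$ blocks of $\lfloor\Lambda\rfloor$ coordinates. Let the noise equal a single standard normal variable within each block, independently across blocks. Give the remaining coordinates independent standard normal noise. Then $\|R\|\le\Lambda$.

Choose $k=\lceil m/\lfloor\Lambda\rfloor\rceil$ blocks at random, and set $\mu_j=\sqrt{2rL/n}$ on them. The support has between $m$ and $2m$ elements, so $\mu\in\Theta(\beta,r)$ for large $n$. The $d$ block means are sufficient. Since $k=p^{\bar\kappa-\beta+o(1)}$ and $d=p^{\bar\kappa+o(1)}$, Lemma A.4 gives
$$
\mathrm{TV}^2\le p^{\bar\kappa-q\beta+q(q-1)r+o(1)}.
$$
This tends to zero by (A.6), and every test has $\mathrm{Err}\ge1-\mathrm{TV}$. ∎

**Proof of Proposition 2.** Put $h=\sqrt{2rL/n}$, so that $h^2\to2r\tau$. On the two points $h/2\pm(1+h^2/4)^{1/2}$ there is a distribution $\nu_0$ with mean zero and a distribution $\nu_1$ with mean $h$. Both have variance one. A distribution on two given points is determined by its mean, so $d\nu_1/d\nu_0(x)=1+hx$. The second moment of this ratio under $\nu_0$ is $1+h^2$.

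Under the null, let all coordinates be independent with distribution $\nu_0$. Under the alternative, replace $\nu_0$ by $\nu_1$ on a random set of $m$ coordinates. For every such set, the mean and the noise distribution are admissible in the definition of $\mathrm{Err}$. Lemma A.4 with $q=2$ and $V=(1+h^2)^n$ gives
$$
\mathrm{TV}^2\le p^{1-2\beta+\tau^{-1}\log(1+2r\tau)+o(1)}\to0.\qquad∎
$$

**Proof of Theorem 3.** (i) We use the paving theorem of Marcus, Spielman and Srivastava (2015). It states that, for $\varepsilon'\in(0,1]$ and any symmetric matrix $T$ with zero diagonal, the indices can be partitioned into at most $C\varepsilon'^{-4}$ sets $B$ with $\|T_{BB}\|\le\varepsilon'\|T\|$, where $C$ is an absolute constant.

Fix $\varepsilon\in(0,1]$ with $r':=(1+\varepsilon)r<\varrho^*(\beta)$. Apply the theorem to $T=\Gamma-I$ with $\varepsilon'=\varepsilon/\|\Gamma\|$. Since $\|T\|\le\|\Gamma\|$, we obtain sets $B_1,\dots,B_J$, with $J=p^{o(1)}$, on each of which $\Gamma_{BB}\preceq(1+\varepsilon)I$.

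The sufficient statistic $Y=(nD)^{1/2}\bar X$ has distribution $N(u,\Gamma^{-1})$, where $u=(nD)^{1/2}\mu$ and $u_j^2\le2rL$. Let $\bar P_l$ be the mixture distribution of $Y$ when the entries of $u$ outside $B_1\cup\dots\cup B_l$ are set to zero. Then $\bar P_0$ is the null distribution and $\bar P_J$ is the alternative.

Fix $l$, write $B=B_l$ and $d=|B|$, and condition on $S\setminus B$. Then $S\cap B$ is a uniform subset of $B$ of a known size $k$. After a translation, comparing $\bar P_{l-1}$ with $\bar P_l$ amounts to testing a zero mean against a random mean supported on $B$. For such means,
$$
\Gamma_{BB}^{-1}(\Gamma Y)_B\sim N(u_B,\Gamma_{BB}^{-1})
$$
is sufficient. This distribution is obtained from $N\{u_B,(1+\varepsilon)^{-1}I\}$ by adding independent noise, which cannot increase TV. (This comparison device is also used by Hall and Jin (2010).) Lemma A.4 and convexity give
$$
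\mathrm{TV}(\bar P_{l-1},\bar P_l)^2\le8E(k^q)\,d^{1-q}p^{q(q-1)r'}.
$$
The variable $k$ is hypergeometric, with mean $\bar k=dm/p$ and $Ek^2\le\bar k+\bar k^2$. By Hölder's inequality, $Ek^q\le\bar k(1+\bar k)^{q-1}\le\bar k+\bar k^q$. Therefore
$$
E(k^q)\,d^{1-q}\le p^{2-q-\beta}+p^{1-q\beta}\le2p^{1-q\beta}.
$$
Summing over $l$, we obtain
$$
\mathrm{TV}(\bar P_0,\bar P_J)\le4J\,p^{\{1-q\beta+q(q-1)r'\}/2}.
$$
This tends to zero for the $q$ supplied by (A.6) with $\kappa=0$.

(ii) and (iii). The type I error is at most $L^{-1/2}$ in (ii), by Chebyshev's inequality. In (iii) it tends to zero as in Theorem 2, because $\|R\|\le L$ for large $n$.

For the power, take $A=D^{-1/2}\Omega$ and $\Lambda=\|\Gamma\|$ in (ii). In (iii), take $A=A_K$, which enters $\mathcal M_n$ for large $n$, and condition on the pilot part. Put
$$
\tilde A=AD^{-1/2},\qquad y_j=(n_1\omega_{jj})^{1/2}h_j,\qquad u_j=y_jI(j\in S).
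$$
Then $\zeta=\tilde Au$ and $\|y\|_\infty\le C\sqrt L$. Fix $r'\in(\varrho^*(\beta),r)$. In both cases the following hold.

(a) The vectors $AW_i$ are $0$-regular, and $\|\tilde A\|\le p^{o(1)}$.

(b) $|\tilde A_{jj}y_j|\ge\sqrt{2r'L}$ on a set $F_0$ of at least $c_0p$ indices.

(c) Both $(v^T\Sigma v)^{1/2}$ and the denominator of the statistic are at most $CN(w)$.

In (ii), these follow from $\tilde A=A\Sigma A^T=\Gamma$, which is a correlation matrix.

In (iii), Lemma A.1 and the eigenvalue bounds show that the inverses of the $\hat\Sigma^{(j,K)}$ are uniformly consistent. So $A_K$ is banded with bounded entries, and the variances of $(A_KW_1)_j$ tend to one uniformly. Their squares are uniformly integrable, since each involves at most $2K+1$ coordinates. This gives (a). Next, $\tilde A_{jj}y_j=(n_1\hat\omega_{j,K})^{1/2}h_j$ gives (b). Finally, $\operatorname{diag}(\hat\sigma)A_K^T$ has bounded operator norms on $\ell_1$ and $\ell_2$. Hence $N(\hat\sigma\circ v)\le CN(w)$, and (c) follows from (2.2).

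We now show that the signals rarely interfere with each other. Let $A^\circ$ be $\tilde A$ with its diagonal set to zero, so that $\|A^\circ\|\le2\|\tilde A\|$. Let $\pi_l$ be the probability that $l$ given indices all belong to $S$. Then
$$
E\sum_{j\in S}(A^\circ u)_j^2=(\pi_2-\pi_3)\sum_{j,k}(A^\circ_{jk}y_k)^2+\pi_3\|A^\circ y\|_2^2\le\pi_2\|A^\circ\|^2\|y\|_2^2\le m\,p^{-\beta+o(1)}.
$$
So w.h.p. $|(A^\circ u)_j|\le1$ for all but $o(m)$ indices $j\in S$. Also, $|S\cap F_0|\ge c_0m/2$ w.h.p., by Chebyshev's inequality. For a fixed $r''\in(\varrho^*(\beta),r')$, at least $c_0m/4$ entries of $\zeta$ therefore satisfy $|\zeta_j|\ge\sqrt{2r''L}$ w.h.p. Lemma A.3, applied conditionally on $S$, gives
$$
Q\ge p^{1/2+c}\qquad\text{and}\qquad Q\ge(c/10)\sqrt L\,N(w)\qquad\text{w.h.p.}
$$

The vector $w^0$ is independent of $S$, and $\zeta^Tw^0=u^T\tilde A^Tw^0$. Thus
$$
E(|\zeta^Tw^0|\mid w^0)\le C\sqrt L\,(m/p)\,\|\tilde A^Tw^0\|_1\le p^{1/2-\beta+o(1)}\|w^0\|_2.
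$$
By Lemma A.2 with $3\delta<\beta-1/2$ and Markov's inequality, $|\zeta^Tw^0|\le p^{1/2}$ w.h.p. Hence $\zeta^Tw\ge Q/2$ w.h.p. Together with (c), this gives (A.4), and (A.5) completes the proof. ∎

**Proof of Theorem 4.** The eigenvalues of $\Sigma$ lie between $\inf f$ and $\sup f$, so $\|\Gamma\|$ is bounded. Consider a doubly infinite stationary sequence with spectral density $f$. By the interpolation formula of Kolmogorov (1941), the smallest mean squared error in predicting one term linearly from all the others is $1/\omega$.

The quantity $1/\omega_{jj}$ is the corresponding error when only the other terms among $1,\dots,p$ are used. Hence $\omega_{jj}\le\omega$ and $r_j\le r\omega$, and (ii) follows from Theorem 3(i).

For $K<j\le p-K$, the quantity $1/\omega_{j,K}$ is the error when the $2K$ nearest terms are used. It does not depend on $j$ or $p$, and it decreases to $1/\omega$ as $K\to\infty$. If $r\omega>\varrho^*(\beta)$, then some fixed $K$ gives $r\omega_{j,K}>\varrho^*(\beta)$ for these $p-2K$ indices. Part (i) now follows from Theorem 3(iii). ∎
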